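\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\dz}{dz}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\begin{frontmatter}
\title{Predefined-time exact differentiators with the smallest possible gains:\\ a redesign methodology and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A predefined-time differentiator recovers $n$ derivatives of a signal with bounded $(n+1)$-th derivative exactly, by a deadline that does not depend on the initial error. Existing observer-form designs of arbitrary order use gains that become infinite at the deadline, or that grow like a power of the output error. We determine how much gain is needed. For a nondecreasing function $\omega$, we prove that a predefined-time differentiator whose gain at large output error $w$ is $O(\omega(|w|))$, uniformly in time, exists if and only if $\int_1^\infty \dd w/(w\,\omega(w))<\infty$. The condition is the same for every order and every deadline. Thus $\omega(w)=(\ln w)^{1+\varepsilon}$ is enough, and $\omega(w)=\ln w$ is not. Sufficiency is obtained by redesigning a locally exact differentiator, such as Levant's, with a time-varying gain and a dead zone. No fixed-time base algorithm is required, and the result is uniformly Lyapunov stable. Only its first correction function is superlinear, which we show to be impossible for time-invariant designs. We also prove that the least gain that brings all errors of size $R$ into a fixed ball in time $T$ is $(n+1+o(1))T^{-1}\ln R$.
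\end{abstract}
\end{frontmatter}

\section{Introduction}

Levant's differentiator~\cite{Levant03} reconstructs the derivatives of a signal exactly, but after a transient whose length grows with the initial error. When the estimates are needed by a deadline, one asks for an \emph{Upper Bound of the Settling Time} (\textit{UBST}) that holds for all initial errors and is chosen by the user. Algorithms with this property are called predefined-time. They all use large gains in some form, and this paper asks how large the gains have to be.

One family of designs relies on \emph{Time-Varying Gains} (\textit{TVG}) that diverge at the deadline~\cite{Holloway19}. In~\cite{Orlov22,Gomez23} each trajectory converges before the divergence occurs, but the gain that it meets has no bound that is uniform in the initial error. Singular gains are also fragile under measurement noise~\cite{Aldana23}. The work closest to ours is that of Aldana-L\'opez, Seeber, G\'omez-Guti\'errez, Angulo and Defoort~\cite{Aldana22}, whose main theorem turns an asymptotic base differentiator into a predefined-time one. They show that the result is uniformly Lyapunov stable exactly when its \textit{TVG} is bounded. In their construction this happens only if the base is already fixed-time, with a known \textit{UBST}.

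A second family is time-invariant and relies on superlinear correction functions~\cite{Cruz11,Angulo13,Moreno22}. For arbitrary order, the $i$-th correction function of~\cite{Moreno22} grows like $|w|^{1+(i+1)\theta}$ in the output error $w$, with $\theta>0$. For order one, \cite{Seeber21} allows a general generating function $\Phi$ with integrable reciprocal, and the two correction functions are then of the size of $\Phi$ and $\Phi\Phi'$. Differentiators that store the past of the signal can be exact from the beginning~\cite{Seeber26}, but they lie outside the $(n+1)$-dimensional observer form studied here. As for lower bounds, \cite{AbdelAal26} recently obtained Osgood-type limits for closed loops with a given speed bound. These limits are attained by radial vector fields, and the case of a plant with fixed structure, such as an integrator chain, is left open there.

We give a necessary and sufficient condition on the size of the correction functions. Our redesign improves the main theorem of~\cite{Aldana22} in two ways. First, it yields correction functions that are bounded in time, and uniform Lyapunov stability, from a base that is only locally exact. Second, the growth of these functions is the least possible: any growth allowed by Osgood's integral condition for a scalar equation suffices at every order. Moreover, only the first correction function is superlinear, which neither time-invariant designs nor the bounded \textit{TVG} of~\cite{Aldana22} can achieve.

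Several ingredients have precedents. Alternating gains that move undamped directions into damped ones are familiar from Brockett's stabilization problem~\cite{Brockett99,Leonov02,Moreau04}. Dead zones were used in high-gain observers to reduce the effect of noise~\cite{Cocetti19}. We also use a polynomial-annihilating kernel, as algebraic differentiators do~\cite{Mboup09}, and a standard high-gain estimate~\cite{Khalil14}. Our converse is a weighted form of the comparison argument used in~\cite{AbdelAal26}. The key new step is an explicit linear gain of size $k$ that contracts the error at a rate close to $k/(n+1)$, with transients that are only polynomial in $k$. Constant gains of size $k$ achieve at most the rate $k^{1/(n+1)}$.

Section~\ref{sec:main} states the problem and the results. Section~\ref{sec:ex} gives examples and comparisons, and Section~\ref{sec:concl} concludes. All proofs are in the Appendix.

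\medskip
\noindent\textbf{Notation:} Vectors in $\R^{n+1}$ are indexed by $0,\dots,n$, and $\bb_0,\dots,\bb_n$ is the standard basis. The matrix $\bU$ has ones on its superdiagonal and zeros elsewhere. We write $\|\cdot\|$ for the maximum norm and the induced matrix norm, and $\eu$ for Euler's number. Further, $\lfloor w\rceil^p=|w|^p\sign(w)$, $\sat_W(w)=\sign(w)\min\{|w|,W\}$ and $\dz_W(w)=w-\sat_W(w)$.

\section{Problem statement and main result}\label{sec:main}

\subsection{Problem statement and preliminaries}

Fix $n\ge1$ and $L\ge0$. Let $\mathcal Y_L^{(n+1)}$ be the class of signals $y$ for which $y^{(n)}$ is Lipschitz with constant $L$. As in~\cite{Aldana22}, a differentiator is a system
\[
\dot z_i=-h_i(w,t)+z_{i+1}\quad(0\le i<n),\qquad \dot z_n=-h_n(w,t),\qquad w=z_0-y-\nu .
\]
Here $\nu$ is a measurable noise with $|\nu(t)|\le N$, and $N=0$ unless stated otherwise. The \emph{correction functions} $\bh=[h_0,\dots,h_n]^T$ are measurable in $t$ and continuous in $w\neq0$. The errors $e_i=z_i-y^{(i)}$ satisfy
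\begin{equation}\label{eq:err}
\dot\be=\bU\be-\bh(e_0-\nu,t)+\bb_n d(t),\qquad |d(t)|\le L .
\end{equation}
Solutions are understood in Filippov's sense~\cite{Filippov88}, so $\bh(0,t)$ is replaced by the convex hull of its limit values as $w\to0$. Our statements concern all solutions.

A number $T$ is an \textit{UBST} if, for every $\be(0)$ and every $y\in\mathcal Y_L^{(n+1)}$, solutions exist on $[0,\infty)$ and vanish on $[T,\infty)$. The origin is \emph{uniformly Lyapunov stable} if for each $\epsilon>0$ there is $\delta>0$, independent of $s\ge0$, such that $\|\be(s)\|\le\delta$ implies $\|\be(t)\|\le\epsilon$ for $t\ge s$.

A bound on a \textit{TVG} says little if the function that it multiplies is unrestricted. We therefore measure the size of the whole correction. A \emph{gain profile} is a continuous nondecreasing function $\omega:[0,\infty)\to[1,\infty)$.

\begin{problem}\label{prob}
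Given $T_c>0$, find all gain profiles $\omega$ for which some differentiator has $T_c$ as an \textit{UBST} and satisfies $\|\bh(w,t)\|\le C(1+|w|)\,\omega(|w|)$ for a constant $C$ and all $w,t$.
\end{problem}

The answer is Osgood's condition
\begin{equation}\label{eq:O}
\int_1^\infty\frac{\dd w}{w\,\omega(w)}<\infty .
\end{equation}

\subsection{Main results}

We start from time-invariant correction functions $\bm\phi=[\phi_0,\dots,\phi_n]^T$, called the \emph{base}. The base is \emph{admissible} if the following hold.
\begin{itemize}
\item[(B1)] $\bm\phi$ is locally bounded and continuous on $\R\setminus\{0\}$, and $\phi_0,\dots,\phi_{n-1}$ are continuous and zero at $0$.
\item[(B2)] For each $\epsilon>0$ there is $\delta>0$ such that all solutions of~\eqref{eq:err} with $\bh=\bm\phi$ and $\|\be(0)\|\le\delta$ satisfy $\|\be(t)\|\le\epsilon$ for $t\ge0$ and $\be(t)=0$ for $t\ge\epsilon$.
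\end{itemize}
Nothing is assumed about convergence from large errors. By Lemma~\ref{lem:levant}, Levant's correction functions
\begin{equation}\label{eq:levant}
\phi_i(w)=l_i\max\{L,\mu\}^{\frac{i+1}{n+1}}\lfloor w\rceil^{\frac{n-i}{n+1}},\qquad \mu>0,
\end{equation}
with gains $l_i$ as in~\cite{Levant03}, are admissible. These are the functions that~\cite{Aldana22} applies after the deadline.

The redesign is defined in three steps.

\emph{First}, we define a normalized gain. For $\alpha\ge\beta\ge1$, let
\[
\Theta=(n+1)\alpha+n\beta,\qquad \sigma_j=\alpha+(j-1)(\alpha+\beta),\quad j=1,\dots,n+1,
\]
so that $\sigma_{n+1}=\Theta$. On the space $\mathcal P$ of polynomials of degree less than $n$, let $D$ be differentiation and put
\[
S=(I+D)^{-1},\qquad (Mp)(\sigma)=2\int_0^\beta\eu^{-s}(Sp)(\sigma+s)\,\dd s,\qquad q_j=M^{-1}\Lambda_j .
\]
Here $\Lambda_1,\dots,\Lambda_n$ is the Lagrange basis for the nodes $\sigma_1,\dots,\sigma_n$. Let $\psi(s)$ be the multiple of $s^n(1-s)^n$ with $\int_0^1\psi(s)\eu^{-s}\dd s=1$. For $\sigma\in[\sigma_j+\beta,\sigma_j+\beta+1]$, set
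\[
g_j(\sigma)=\eu^{-\beta}\psi^{(n)}(\sigma-\sigma_j-\beta),\qquad
E_j(\sigma)=1+\int_{\sigma_j+\beta}^{\sigma}g_j(s)(Sq_j)(s)\,\dd s,\qquad \gamma_j=\frac{g_j}{E_j}.
\]
Lemma~\ref{lem:round} shows that these objects are well defined for large $\beta$. On $[0,\Theta]$, with $j=1,\dots,n$, define
\begin{equation}\label{eq:G}
\bG(\sigma)=\begin{cases}
-\bb_0 & \sigma\in[\sigma_j,\sigma_j+\beta)\quad\text{(amplification)},\\
\bb_0+\gamma_j(\sigma)\big[Sq_j,\ q_j,\ q_j',\dots,q_j^{(n-1)}\big]^T(\sigma) & \sigma\in[\sigma_j+\beta,\sigma_j+\beta+1)\quad\text{(transfer)},\\
\bb_0 & \text{otherwise}\quad\text{(damping)}.
\end{cases}
\end{equation}
Damping contracts one direction of the error. Amplification copies another coordinate into that direction with a large factor, so that the transfer can remove this coordinate with very small gains. After $n$ such exchanges, every direction has been damped.

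\emph{Second}, we rescale. Let $m=4n+1$. For large $k$ and $\ell\ge0$, take $\beta=(n+2)\ln k$ and $\alpha=\ell+m\ln k$, and put
\begin{equation}\label{eq:K}
\Delta(k,\ell)=\frac{\Theta}{k-1},\qquad K^{k,\ell}_i(t)=(k-1)^{i+1}G_i\big((k-1)t\big),\quad 0\le t\le\Delta(k,\ell).
\end{equation}

\emph{Third}, we arrange these gains in stages. Let $\omega$ satisfy~\eqref{eq:O}, and let $\Omega(s)=\min\{\omega(\eu^s),s^2\}$. For integers $j\ge J$, with $J$ large, put
\[
W_j=\eu^{j^2},\qquad k_j=\Omega(j^2),\qquad \ell_j=2j+2,\qquad t_j=\sum_{r\ge j}\Delta(k_r,\ell_r).
\]
The series converges, so $t_j$ decreases to zero. With $T_1=2T_c/3$, $\lambda\ge1$ and $w_0\in(0,1]$, define
\[
\begin{array}{lll}
\bK(t)=\bK^{k_j,\ell_j}(t-t_{j+1}), & W(t)=W_j & \text{for } t\in[t_{j+1},t_j),\ j\ge J,\\[2pt]
K_i(t)=\binom{n+1}{i+1}\lambda^{i+1}, & W(t)=w_0 & \text{for } t\in[t_J,T_1).
\end{array}
\]

\begin{theorem}\label{th:main}
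Let $n\ge1$, $L\ge0$ and $T_c>0$. Let $\bm\phi$ be admissible, and let $\omega$ be a gain profile satisfying~\eqref{eq:O}. Then $J$, $\lambda$ and $w_0$ can be chosen so that the redesigned correction functions
\begin{equation}\label{eq:h}
\bh(w,t)=\begin{cases}
\bm\phi\big(\sat_{w_0}(w)\big)+\bK(t)\dz_{W(t)}(w) & \text{for } t\in(0,T_1),\\
\bm\phi(w) & \text{otherwise}
\end{cases}
\end{equation}
have the following properties, for some constant $C$.
\begin{itemize}
\item[(i)] The differentiator is exact on $\mathcal Y_L^{(n+1)}$, and $T_c$ is an \textit{UBST}.
\item[(ii)] $\bh(w,t)=\bm\phi(w)$ for $|w|\le w_0$ and all $t$, and the origin of~\eqref{eq:err} is uniformly Lyapunov stable.
\item[(iii)] For all $t\in(0,T_1)$, $\bh(\cdot,t)$ is continuous and piecewise affine on $|w|\ge w_0$, with slopes
\[
\Big|\frac{\partial h_0}{\partial w}\Big|\le\max\{C,\omega(|w|)\},\qquad \Big|\frac{\partial h_i}{\partial w}\Big|\le C,\quad i=1,\dots,n .
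\]
\item[(iv)] For all $t\ge0$, $\|\be(t)\|\le C\,(1+\|\be(0)\|)\,\big[\ln(2+\|\be(0)\|)\big]^{16n+6}$.
\end{itemize}
\end{theorem}
\begin{proof}
See~\ref{app:main}.
\end{proof}

\begin{remark}
The coefficient $K_0(t)$ is unbounded as $t\to0$, but it acts only outside a dead zone whose width tends to infinity. The gain applied at a given output error is bounded uniformly in time, by (iii). Each trajectory lies inside the dead zone on an initial interval, so it is affected by only finitely many stages.
\end{remark}

Condition~\eqref{eq:O} cannot be weakened. This remains true if $h_i$ is allowed the much larger high-gain scaling $\omega^{i+1}$, and if only practical convergence is required.

\begin{theorem}\label{th:conv}
Let $\omega$ be a gain profile that violates~\eqref{eq:O}. Suppose that, for $t\in[0,T)$ and $w\ne0$,
\[
\sign(w)\,h_0(w,t)\le C(1+|w|)\,\omega(|w|),\qquad |h_i(w,t)|\le C(1+|w|)\,\omega(|w|)^{i+1},\quad i=1,\dots,n .
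\]
Then the solutions of~\eqref{eq:err} with $d=0$ and $\|\be(T)\|\le1$ have their initial values in a bounded set. In particular, $T$ is not an \textit{UBST}.
\end{theorem}
\begin{proof}
See~\ref{app:main}.
\end{proof}

Applying Theorem~\ref{th:main} to the base~\eqref{eq:levant}, and then Theorem~\ref{th:conv}, solves Problem~\ref{prob}.

\begin{corollary}\label{cor}
For every $n\ge1$, $L\ge0$, $T_c>0$ and gain profile $\omega$, the following are equivalent.
\begin{itemize}
\item[(a)] Condition~\eqref{eq:O} holds.
\item[(b)] Some uniformly Lyapunov stable differentiator with \textit{UBST} $T_c$ satisfies $|h_0|\le C(1+|w|)\omega(|w|)$ and $|h_i|\le C(1+|w|)$, $i\ge1$, for a constant $C$ and all $w,t$.
\item[(c)] Some differentiator with \textit{UBST} $T_c$ satisfies $|h_i|\le C(1+|w|)\omega(|w|)^{i+1}$, $i\ge0$, for a constant $C$ and all $w,t$.
\end{itemize}
\end{corollary}

The next result shows that (b) is out of reach of time-invariant differentiators. It also covers the redesign of~\cite{Aldana22} with bounded \textit{TVG}, in which $h_0$ has the product form below.

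\begin{proposition}\label{pr:sep}
Suppose that $h_0(w,t)=\kappa(t)f(w)$ on $[0,T)$, where $0<\kappa_-\le\kappa(t)\le\kappa_+$ and $f$ is locally bounded. Suppose also that $|h_i(w,t)|\le C(1+|w|)\omega(|w|)$ there for $i=1,\dots,n$, where the gain profile $\omega$ violates~\eqref{eq:O}, as $\omega\equiv1$ does. Then $T$ is not an \textit{UBST}, however fast $f$ grows.
\end{proposition}
\begin{proof}
See~\ref{app:prop}.
\end{proof}

The redesign tolerates noise of any size, and it keeps the accuracy of Levant's differentiator for small noise.

\begin{proposition}\label{pr:noise}
For the differentiator of Theorem~\ref{th:main}, there is $C$ such that $\|\be(T_1)\|\le C(1+N)$ for every noise bound $N$ and every $\be(0)$. With the base~\eqref{eq:levant}, the parameters can be chosen so that, in addition, $N\le w_0$ implies
\[
|e_i(t)|\le C N^{\frac{n+1-i}{n+1}}\qquad\text{for all } t\ge T_c,\ i=0,\dots,n,\text{ and all } \be(0).
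\]
\end{proposition}
\begin{proof}
See~\ref{app:prop}.
\end{proof}

One can also remove the slack in the \textit{UBST}, or the dependence on the starting time.

\begin{proposition}\label{pr:tight}
If~\eqref{eq:O} holds, the differentiator in Corollary~\ref{cor}(b) can be chosen to have either one of the following properties.
\begin{itemize}
\item[(i)] $T_c$ is its least \textit{UBST}.
\item[(ii)] It is periodic in $t$, and every solution that starts at any time $s\ge0$ vanishes on $[s+T_c,\infty)$.
\end{itemize}
\end{proposition}
\begin{proof}
See~\ref{app:prop}.
\end{proof}

Finally, when a bound on the initial error is known, we can identify the optimal gain including its constant. Fix $T,\delta>0$. Let $k^*(R)$ be the infimum of all $k$ for which there are correction functions, $k$-Lipschitz in $w$ and zero at $w=0$, such that $\|\be(0)\|\le R$ implies $\|\be(T)\|\le\delta$ for all $y\in\mathcal Y_L^{(n+1)}$. For small $\delta$, an admissible base can take over at time $T$ and make the estimate exact.

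\begin{proposition}\label{pr:sharp}
For $R>\delta$, and with $o(1)\to0$ as $R\to\infty$,
\[
\frac{(n+1)\ln(R/\delta)}{T}\le k^*(R)\le\big(1+o(1)\big)\frac{(n+1)\ln R}{T}.
\]
The upper bound is attained by a linear \textit{TVG}. Constant linear gains require $k\ge\big(T^{-1}\ln(R/\delta)\big)^{n+1}$.
\end{proposition}
\begin{proof}
See~\ref{app:prop}.
\end{proof}

\section{Examples and comparisons}\label{sec:ex}

The examples in this section are analytic.

\begin{example}
Let $n=1$, $r=2(\eu^\beta-1)$ and $\theta=\eu/((3-\eu)r)$. During the transfer, with $s=\sigma-\alpha-\beta\in[0,1)$, the gain~\eqref{eq:G} is
\[
G_1=\frac{\theta(1-2s)}{1+\theta s(1-s)},\qquad G_0=1+G_1 .
\]
In the coordinates $(\chi_0-\chi_1,\chi_1)$, the transition matrix of $\bm\chi'=(\bU-\bG\bb_0^T)\bm\chi$ over $[0,2\alpha+\beta]$ is
\[
\begin{bmatrix}\eu^{\beta-2\alpha}& r\eu^{-\alpha}\\ -\eu^{\beta-\alpha}/r&0\end{bmatrix}.
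\]
Both eigenvalues have modulus $\eu^{\beta/2-\alpha}$. For $\alpha\gg\beta\gg1$, the decay rate is therefore close to $1/2$, although $G_1$ is only of order $\eu^{-\beta}$. With a constant $G_1$ of this size, the rate would be $O(\eu^{-\beta/2})$.
\end{example}

\begin{example}\label{ex:log}
Let $\omega(w)=(\ln w)^p$ for $w\ge\eu$, with $1<p\le2$. Table~\ref{tab} compares the resulting correction functions with earlier ones. By~\eqref{eq:Delta} and~\eqref{eq:Rj} below, there is a time, at most
\[
(n+1+o(1))\,\frac{(\ln R)^{1-p}}{p-1},
\]
at which all solutions satisfy $\|\be\|\le R$, as $R\to\infty$. Any design with the bounds of Theorem~\ref{th:main}(ii)--(iii) has $\|\dot\be\|\le(1+o(1))\|\be\|\,\omega(\|\be\|)$ for large errors. It therefore needs at least $(1-o(1))(\ln R)^{1-p}/(p-1)$. The transient is thus optimal up to the factor $n+1$.
\end{example}

\begin{table}[h]
\centering
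\begin{tabular}{|l|c|c|c|c|}
\hline
Design & Order & Bounded in $t$ & Growth of $h_0$ & Growth of $h_n$\\ \hline\hline
\cite{Aldana22}, base~\eqref{eq:levant} & any & no & -- & --\\ \hline
\cite{Moreno22}, or~\cite{Aldana22} with it as base & any & yes & $|w|^{1+\theta}$ & $|w|^{1+(n+1)\theta}$\\ \hline
\cite{Seeber21}, with $\Phi\sim w(\ln|w|)^p$ & $1$ & yes & $|w|(\ln|w|)^p$ & $|w|(\ln|w|)^{2p}$\\ \hline
Theorem~\ref{th:main}, base~\eqref{eq:levant} & any & yes & $|w|(\ln|w|)^p$ & $|w|$\\ \hline
\end{tabular}
\caption{Growth of the correction functions for large output error, with $\theta>0$ and $p>1$. The last row cannot hold with $p=1$.}\label{tab}
\end{table}

\section{Conclusion}\label{sec:concl}

Osgood's condition is necessary and sufficient for predefined-time exact differentiation with a given gain profile, at every order. It is attained by a uniformly Lyapunov stable redesign that leaves the base differentiator unchanged for small errors.

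Some questions remain open. The factor $n+1$ is sharp in Proposition~\ref{pr:sharp}, but we have not determined the best constant in Example~\ref{ex:log}. Corollary~\ref{cor} does not cover bounds on $h_1,\dots,h_n$ that are sublinear or that exceed the high-gain scaling. Our constants are large, and we have studied neither tuning nor discretization.

\appendix

\section{On admissible correction functions}

The following facts are essentially due to Levant. We include the argument because we need a convergence time that does not depend on $N$.

\begin{lemma}\label{lem:levant}
The base~\eqref{eq:levant} is admissible. Moreover, for each $T>0$ there are $\delta,C>0$ such that, for every $N\ge0$, its solutions with $\|\be(0)\|\le\delta$ satisfy $|e_i(t)|\le CN^{(n+1-i)/(n+1)}$ for $t\ge T$.
\end{lemma}
\begin{proof}
Condition (B1) is clear. Put $|\be|_h=\max_i|e_i|^{1/(n+1-i)}$. For $r>0$, the scaling $(t,e_i,\nu)\mapsto(rt,r^{n+1-i}e_i,r^{n+1}\nu)$ maps solutions to solutions. By~\cite{Levant03,Levant05}, the noise-free system is uniformly finite-time stable. That is, there are $T_0$ and $B_0$ such that $|\be(0)|_h\le1$ implies $|\be(t)|_h\le B_0$ for all $t$ and $\be(t)=0$ for $t\ge T_0$. Scaling gives (B2) and the case $N=0$.

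Solutions of a Filippov inclusion depend upper semicontinuously on the right-hand side~\cite[\S8]{Filippov88}. Hence there is $\eta>0$ such that $N\le\eta$ and $|\be(0)|_h\le1$ imply $|\be|_h\le B_0+1$ on $[0,T_0]$ and $|\be(T_0)|_h\le1/2$. Let $r_N=(N/\eta)^{1/(n+1)}>0$. By scaling, if $r\ge r_N$ and $|\be(s)|_h\le r$, then $|\be|_h\le(B_0+1)r$ on $[s,s+rT_0]$ and $|\be(s+rT_0)|_h\le r/2$. A solution with $|\be(0)|_h\le T/(2T_0)$ therefore reaches $|\be|_h\le r_N$ by time $T$, and satisfies $|\be|_h\le(B_0+1)r_N$ afterwards.
\end{proof}

\section{Linear time-varying gains}

In this appendix, $c$ denotes constants that depend only on $n$.

\begin{lemma}\label{lem:round}
There is $\beta_0\geq 1$, depending only on $n$, such that for $\alpha\ge\beta\ge\beta_0$ the gain~\eqref{eq:G} is well defined and satisfies $|G_0|\le1+c\eu^{-\beta}$ and $|G_i|\le c\eu^{-\beta}$ for $i\ge1$. The transition matrix $\bm\Psi$ of $\bm\chi'=(\bU-\bG(\sigma)\bb_0^T)\bm\chi$ satisfies
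\[
\|\bm\Psi(\Theta,0)\|\le c\,\alpha^{n-1}\eu^{\beta-\alpha},\qquad
\|\bm\Psi(\sigma,\tau)\|\le c\,\alpha^{n-1}\eu^{\beta}\quad(0\le\tau\le\sigma\le\Theta).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: size of the gain.} Equip $\mathcal P$ with the maximum norm on $[0,\Theta]$. The operator $D$ is nilpotent, and $\|D\|\le c$ by Markov's inequality, since $\Theta\ge1$. Hence $\|S\|\le c$. Taylor's formula gives
\[
M=2S\sum_{l<n}\mu_lD^l,\qquad \mu_l=\int_0^\beta\frac{s^l}{l!}\eu^{-s}\dd s\in(0,1],\qquad \mu_0\ge\tfrac12 .
\]
A finite Neumann series shows that $M$ is invertible, with $\|M\|,\|M^{-1}\|\le c$. The nodes are spaced by $\alpha+\beta\ge\Theta/(n+1)$, so $\|\Lambda_j\|\le(n+1)^{n-1}$. Thus $q_j$, its derivatives and $Sq_j$ have norm at most $c$. It follows that $|E_j-1|\le c\eu^{-\beta}\le1/2$ for large $\beta_0$, and $|\gamma_j|\le c\eu^{-\beta}$. This proves the bounds on $\bG$.

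\emph{Step 2: coordinates.} For a solution $\bm\chi$, let $p_\sigma\in\mathcal P$ be defined by $p_\sigma^{(i-1)}(\sigma)=\chi_i(\sigma)$, $i=1,\dots,n$. Put
\[
u(\sigma)=\chi_0(\sigma)-(Sp_\sigma)(\sigma),\qquad x_j(\sigma)=(Mp_\sigma)(\sigma_j),\qquad V=\max\{|u|,|x_1|,\dots,|x_n|\}.
\]
Then $p_\sigma=\sum_jx_j(\sigma)q_j$. Step~1, Taylor's formula and $\Theta\le(2n+1)\alpha$ give
\begin{equation}\label{eq:equiv}
\|\bm\chi(\sigma)\|\le cV(\sigma),\qquad V(\sigma)\le c\,\alpha^{n-1}\|\bm\chi(\sigma)\| .
\end{equation}
Write $(\gamma,q)=(\gamma_j,q_j)$ during the $j$-th transfer, and $\gamma=0$ otherwise. The equations for $\chi_1,\dots,\chi_n$ are equivalent to $\partial_\sigma p_\sigma=-\gamma\chi_0q$. In particular, $x_j$ changes only during the $j$-th transfer. Using $\chi_0'=p_\sigma(\sigma)-G_0\chi_0$ and $I-DS=S$, we obtain
\[
u'=(Sp_\sigma)(\sigma)-\big(G_0-\gamma\,(Sq)(\sigma)\big)\chi_0 .
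\]
Therefore $u'=-u$ during damping and transfer, and $u'=u+2(Sp_\sigma)(\sigma)$ during amplification. By the definition of $M$,
\begin{equation}\label{eq:amp}
u(\sigma_j+\beta)=\eu^\beta\big(u(\sigma_j)+x_j(\sigma_j)\big).
\end{equation}

\emph{Step 3: the transfer.} Let $\tau\le\sigma$ lie in the $j$-th transfer interval. Then $p_\sigma=p_\tau-\zeta(\sigma)q_j$, where $\zeta(\tau)=0$ and
\[
\zeta'=\gamma_j\chi_0=\gamma_j\big(u+Sp_\tau-\zeta\,Sq_j\big).
\]
Since $E_j'=g_j\,Sq_j$ and $E_j\gamma_j=g_j$, this becomes
\begin{equation}\label{eq:transfer}
(E_j\zeta)'=g_j\,(u+Sp_\tau).
\end{equation}
Integrating by parts $n$ times gives $\int_0^1\psi^{(n)}p\,\dd s=0$ for $p\in\mathcal P$, and $\int_0^1\psi^{(n)}(s)\eu^{-s}\dd s=1$. So $E_j=1$ at the end of the transfer. Integrating~\eqref{eq:transfer} over the whole transfer then shows that $x_j$ decreases by exactly $\eu^{-\beta}u(\sigma_j+\beta)$. With~\eqref{eq:amp} and $x_j(\sigma_j)=x_j(0)$, we obtain
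\[
x_j(\Theta)=-u(\sigma_j),\qquad u(\sigma_{j+1})=\eu^{\beta-\alpha}\big(u(\sigma_j)+x_j(0)\big),\qquad u(\sigma_1)=\eu^{-\alpha}u(0).
\]
As $\beta\le\alpha$, induction gives $|u(\sigma_j)|\le j\,\eu^{\beta-\alpha}V(0)$. Hence $V(\Theta)\le(n+1)\eu^{\beta-\alpha}V(0)$, and~\eqref{eq:equiv} yields the first bound on $\bm\Psi$.

\emph{Step 4: intermediate times.} Let $\tau\le\sigma$ lie in one of the blocks $[0,\sigma_1]$ or $[\sigma_j,\sigma_{j+1}]$. During amplification, $|u|\le c\eu^\beta V(\tau)$, and afterwards $|u|$ decreases. By~\eqref{eq:transfer} and $|g_j|\le c\eu^{-\beta}$, the coordinate $x_j$ changes by at most $cV(\tau)$. Thus $V(\sigma)\le c\eu^\beta V(\tau)$. If $\sigma$ is the right end of the block, any amplification has been followed by the decay $\eu^{-\alpha}$, so $V(\sigma)\le cV(\tau)$. Composing at most $n+1$ blocks gives $V(\sigma)\le c\eu^\beta V(\tau)$ for all $\tau\le\sigma$. Now apply~\eqref{eq:equiv}.
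\end{proof}

\begin{lemma}\label{lem:scaled}
There is $k_0\geq 2$, depending only on $n$, such that the following holds for $k\ge k_0$ and $0\le\ell\le k^2$. The gain $\bK=\bK^{k,\ell}$ satisfies $|K_0|\le k$ and $|K_i|\le1$ for $i\ge1$, and
\[
\Delta:=\Delta(k,\ell)\le\frac{(n+1)(\ell+2m\ln k)}{k-1}.
\]
Every solution of $\dot\be=(\bU-\bK(t)\bb_0^T)\be+\bm\pi(t)$ with $\|\bm\pi(t)\|\le\bar\pi$ satisfies
\[
\|\be(\Delta)\|\le\eu^{-\ell}\|\be(0)\|+k^m\Delta\bar\pi,\qquad
\|\be(t)\|\le k^m\big(\|\be(0)\|+\Delta\bar\pi\big)\quad(0\le t\le\Delta).
\]
\end{lemma}
\begin{proof}
The bounds on $\bK$ follow from Lemma~\ref{lem:round} and $\eu^{-\beta}=k^{-n-2}$. The bound on $\Delta$ follows from $n(n+2)\le(n+1)m$. The substitution $\sigma=(k-1)t$, $\chi_i=(k-1)^{-i}e_i$ turns the unperturbed system into that of Lemma~\ref{lem:round}, and changes the norms of transition matrices by a factor of at most $k^n$. For large $k$ we have $\alpha\le2k^2$, so
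\[
k^n\,c\,\alpha^{n-1}\eu^\beta\le c\,2^{n-1}k^{4n}\le k^m .
\]
All forward transition matrices thus have norm at most $k^m$. The one over $[0,\Delta]$ has norm at most $k^m\eu^{-\alpha}=\eu^{-\ell}$. Variation of constants completes the proof.
\end{proof}

We also use the usual estimate for the constant gains $K_i=\binom{n+1}{i+1}\lambda^{i+1}$, $\lambda\ge1$. In the coordinates $\lambda^{-i}e_i$, the system matrix is $\lambda$ times a fixed matrix with characteristic polynomial $(s+1)^{n+1}$. Hence there is $c_*$, depending only on $n$, such that the solutions of $\dot\be=(\bU-\bK\bb_0^T)\be+\bm\pi$ satisfy
\begin{equation}\label{eq:hg}
\|\be(t)\|\le c_*\lambda^n\eu^{-\lambda(t-s)/2}\|\be(s)\|+\frac{c_*}{\lambda}\max_i\,\lambda^{n-i}\sup|\pi_i|,\qquad t\ge s .
\end{equation}

\section{Proof of the main result}\label{app:main}

We show that the stages bring every solution into a fixed ball, and that the constant gain brings this ball into the region where the base converges. Noise is included, for use in Proposition~\ref{pr:noise}.

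\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Step 1: choice of $J$.} The function $\Omega$ is nondecreasing on $[1,\infty)$, and $\int_1^\infty\dd s/\Omega(s)<\infty$ by~\eqref{eq:O}. Hence $s/\Omega(s)\le2\int_{s/2}^s\dd r/\Omega(r)\to0$. For large $j$, we therefore have $j^2\le k_j\le j^4$, and Lemma~\ref{lem:scaled} applies to $(k_j,\ell_j)$. It gives
\begin{equation}\label{eq:Delta}
\Delta(k_j,\ell_j)\le(n+1+o(1))\frac{2j-1}{\Omega(j^2)}\le(n+1+o(1))\int_{(j-1)^2}^{j^2}\frac{\dd s}{\Omega(s)} .
\end{equation}
So the series defining $t_j$ converges. Let $\bar\phi=L+\sup_{|w|\le1}\|\bm\phi(w)\|$. Choose $J$ so that Lemma~\ref{lem:scaled} applies for all $j\ge J$, and
\[
t_J\le\min\{1,T_c/3\},\qquad W_J\ge\bar\phi,\qquad 2(1+1/J)^{4m+4}\le\eu .
\]

\emph{Step 2: proof of (iii), and existence of solutions.} On $[t_{j+1},t_j)$, the slope of $\bh$ is zero for $w_0<|w|<W_j$. For $|w|>W_j$, the slope of $h_0$ has modulus at most $k_j\le\omega(W_j)\le\omega(|w|)$, and the other slopes have modulus at most $1$. On $[t_J,T_1)$, all slopes are at most $(2\lambda)^{n+1}$. This proves (iii).

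In particular, $\bh$ is bounded on bounded sets of $w$, uniformly in $t$, so solutions exist locally. On $[s,T_1)$ with $s>0$, the right-hand side of~\eqref{eq:err} has linear growth. Every solution therefore extends to $[0,T_1]$. On $(0,T_1)$ it satisfies
\begin{equation}\label{eq:pert}
\dot\be=(\bU-\bK(t)\bb_0^T)\be+\bm\pi,\qquad
\bm\pi=\bK(t)\big(\nu+\sat_{W(t)}(w)\big)-\bm\phi\big(\sat_{w_0}(w)\big)+\bb_nd ,
\end{equation}
where at $w=0$ the term $\bm\phi$ stands for an element of its Filippov set.

\emph{Step 3: the stages.} Put $R_j=6j^{4m+4}\max\{W_j,N\}$. We claim that every solution satisfies
\begin{equation}\label{eq:Rj}
\|\be(t_j)\|\le R_j\qquad\text{for all } j\ge J .
\end{equation}
For a given solution this holds for all large $j$, because $\be(t_j)\to\be(0)$ and $R_j\to\infty$. Suppose it holds for $j+1$. On $[t_{j+1},t_j)$ we have
\[
\|\bm\pi\|\le k_j(N+W_j)+\bar\phi\le3k_j\max\{W_j,N\}.
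\]
Moreover, $R_{j+1}/R_j\le(1+1/j)^{4m+4}\eu^{2j+1}\le\eu^{\ell_j}/2$. As the stage has length at most $1$, Lemma~\ref{lem:scaled} gives
\[
\|\be(t_j)\|\le\eu^{-\ell_j}R_{j+1}+3k_j^{m+1}\max\{W_j,N\}\le\tfrac12R_j+\tfrac12R_j .
\]
Downward induction proves~\eqref{eq:Rj}.

\emph{Step 4: choice of $\lambda$ and $w_0$, and proof of (i).} Fix any $\delta>0$ for which (B2) holds with $\epsilon=T_c/3$. Choose $\lambda\ge1$ so that
\[
c_*\lambda^n\eu^{-\lambda T_c/6}\cdot6J^{4m+4}W_J+c_*(\bar\phi+1)/\lambda\le\delta .
\]
Let $K_i=\binom{n+1}{i+1}\lambda^{i+1}$. By (B1), we can then choose $w_0\in(0,1]$ so that
\[
2K_nw_0\le1,\qquad \lambda^{n-i}\Big(2K_iw_0+\sup_{|w|\le w_0}|\phi_i(w)|\Big)\le1\quad(i<n).
\]
If $N\le w_0$, then $\lambda^{n-i}|\pi_i|\le\bar\phi+1$ on $[t_J,T_1)$ for all $i$. Since $T_1-t_J\ge T_c/3$, estimates~\eqref{eq:hg} and~\eqref{eq:Rj} give
\begin{equation}\label{eq:handover}
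\|\be(T_1)\|\le\delta\qquad\text{whenever } N\le w_0 .
\end{equation}
From $T_1$ on, the algorithm is the base. For $N=0$, (B2) gives $\be(t)=0$ for $t\ge T_1+T_c/3=T_c$.

\emph{Step 5: proof of (ii).} Since $W(t)\ge w_0$, we have $\bh=\bm\phi$ for $|w|\le w_0$. Take $\epsilon<w_0$, and $\delta'$ corresponding to it in (B2). A solution with $\|\be(s)\|\le\delta'$ solves the time-invariant base system as long as $|e_0|<w_0$. It therefore stays in the ball of radius $\epsilon$ for all $t\ge s$.

\emph{Step 6: proof of (iv).} Let $N=0$ and $B=\eu(\|\be(0)\|+\bar\phi+W_J)$. Let $j\ge J$ be the largest index with $W_j\le B$, so that $j^2\le\ln B$. While $e_0$ is inside the dead zone, $\|\dot\be\|\le\|\be\|+\bar\phi$. As $t_{j+1}\le1$, it follows that $\|\be\|\le B<W_{j+1}$ on $[0,t_{j+1}]$. By Lemma~\ref{lem:scaled} and~\eqref{eq:Rj},
\[
\begin{array}{ll}
\|\be\|\le k_j^m(B+3k_jW_j)\le4j^{4m+4}B & \text{on } [t_{j+1},t_j],\\[2pt]
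\|\be\|\le k_r^m(R_{r+1}+3k_rW_r)\le2j^{4m}R_j\le12j^{8m+4}B & \text{on } [t_{r+1},t_r],\ J\le r<j .
\end{array}
\]
Thus $\|\be\|\le12B(\ln B)^{4m+2}$ on $[0,t_J]$, and $4m+2=16n+6$. After $t_J$, the error is bounded by a constant, by~\eqref{eq:Rj}, \eqref{eq:hg}, \eqref{eq:handover} and (B2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
Let $\xi$ solve $\xi'=(2C+1)\,\xi\,\omega(\xi)$ with $\xi(0)=2$. Since~\eqref{eq:O} fails, $\xi$ is defined on $[0,\infty)$. Take a solution with $d=0$ and $\|\be(T)\|\le1$, and put $v_i(s)=|e_i(T-s)|$ and $v_{n+1}=0$. For almost all $s$,
\[
v_i'\le v_{i+1}+C(1+v_0)\,\omega(v_0)^{i+1},\qquad i=0,\dots,n .
\]
For $i=0$ this uses only the one-sided bound on $h_0$, together with $v_0'=0$ almost everywhere on $\{v_0=0\}$.

We claim that $v_i<\xi\,\omega(\xi)^i$ on $[0,T]$ for all $i\le n$. This holds at $s=0$. Otherwise let $s_*$ be the first time of equality, attained at the index $i$. On $[0,s_*]$,
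\[
v_i'\le(2C+1)\,\xi\,\omega(\xi)^{i+1}=\xi'\,\omega(\xi)^i .
\]
As $\omega\circ\xi$ is nondecreasing and at least $1$, we obtain
\[
v_i(s_*)\le1+\big(\xi(s_*)-2\big)\,\omega(\xi(s_*))^i<\xi(s_*)\,\omega(\xi(s_*))^i,
\]
a contradiction. Hence $\|\be(0)\|<\xi(T)\,\omega(\xi(T))^n$.
\end{proof}

\subsection{Proof of the propositions}\label{app:prop}

\begin{proof}[Proof of Proposition~\ref{pr:sep}]
We may assume $C>0$. Put $\rho(w)=C(1+|w|)\omega(|w|)$. If $\sign(w)f(w)/\rho(w)$ is bounded above, Theorem~\ref{th:conv} applies. Otherwise, after replacing $\be$ by $-\be$ if necessary, there are points $w_1\ge1$ with $f(w_1)/\rho(w_1)$ arbitrarily large. Choose one such that $v=\kappa_-f(w_1)/2$ satisfies
\[
T\eu^T\rho(w_1)\le v/2,\qquad \kappa_+|f(1/2)|<v/2 .
\]
Consider a solution with $d=0$ and $\be(0)=[3/4,v,0,\dots,0]^T$. While $e_0\in[1/2,w_1]$, the vector $\mathbf x=[e_1-v,e_2,\dots,e_n]^T$ satisfies $\|\dot{\mathbf x}\|\le\|\mathbf x\|+\rho(w_1)$ and $\mathbf x(0)=0$. Hence $v/2\le e_1\le3v/2$. By continuity of $f$ away from zero, $\dot e_0=e_1-\kappa f(e_0)$ is then positive when $e_0$ is near $1/2$, and negative when $e_0$ is near $w_1$. So $e_0$ reaches neither endpoint before $T$, and $e_0(T)\ge1/2$.
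\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:noise}]
For every $N$, \eqref{eq:Rj} bounds $\|\be(t_J)\|$ by a multiple of $1+N$. On $[t_J,T_1)$, the perturbation in~\eqref{eq:pert} satisfies $|\pi_i|\le K_i(N+1)+\bar\phi$. The first claim follows from~\eqref{eq:hg}. For the second, choose $\delta$ in Step~4 so small that Lemma~\ref{lem:levant} holds with $T=T_c/3$, and use~\eqref{eq:handover}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:tight}]
Use the base~\eqref{eq:levant}. Both variants below coincide with the base near $w=0$ and obey the bounds in Corollary~\ref{cor}(b). They are uniformly Lyapunov stable by Step~5.

(i) Let $T^*\le T_c$ be the least \textit{UBST} of~\eqref{eq:h}. Apply $\bh(w,t-T_c+T^*)$, which equals $\bm\phi(w)$ for $t\le T_c-T^*$. The base has at most linear growth, so its solutions extend forward and backward in time. Every vector is therefore the value of some solution at time $T_c-T^*$. Hence the least \textit{UBST} is $(T_c-T^*)+T^*=T_c$.

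(ii) Design~\eqref{eq:h} for the deadline $T_c/2$, and repeat it with period $T_c/2$. If $s$ is not a multiple of the period, the right-hand side has linear growth from $s$ until the next multiple, so the solution exists up to that time. It reaches zero during the first complete period, and remains zero by uniform Lyapunov stability.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
For the lower bound, take $d=0$ and mollify $\bh$ in $w$ at scale $\varepsilon$. This preserves the Lipschitz constant $k$ and changes $\bh$ by at most $k\varepsilon$. By Gronwall's inequality, the time-$T$ flow of the mollified system maps the cube of radius $R$ into the cube of radius $\delta+O(\varepsilon)$. The divergence of the vector field is $-\partial h_0/\partial w\ge-k$. Liouville's formula and $\varepsilon\to0$ give $R^{n+1}\eu^{-kT}\le\delta^{n+1}$.

For the upper bound, fix $\varepsilon>0$, and let $\ell=\ln R$ and $k=(1+\varepsilon)(n+1)\ell/T$. For large $R$, Lemma~\ref{lem:scaled} applies and gives $\Delta\le T/(1+\varepsilon/2)$. The linear gain $\bK^{k,\ell}$ yields $\|\be(\Delta)\|\le1+k^mTL$. On $[\Delta,T]$, use the constant gains of~\eqref{eq:hg} with $\lambda=k^{1/(n+1)}/2$. They are at most $(2\lambda)^{n+1}=k$, and
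\[
\|\be(T)\|\le c_*\lambda^n\eu^{-\lambda(T-\Delta)/2}(1+k^mTL)+c_*L/\lambda\longrightarrow0\qquad\text{as } R\to\infty .
\]

For constant gains, the product of the eigenvalues of $\bU-\bK\bb_0^T$ has modulus $|K_n|\le k$. Some eigenvalue therefore has modulus at most $k^{1/(n+1)}$. The transition matrix over $[0,T]$ then has norm at least $\exp(-k^{1/(n+1)}T)$, and this norm must not exceed $\delta/R$.
\end{proof}

\end{document}
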